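\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\boldsymbol}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\hole}{\mathrm{hole}}

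\title{Largest gaps and holes in the spectrum of a large random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a large matrix with independent, identically distributed complex entries. We prove that the largest nearest-neighbour distance among its bulk eigenvalues has a universal three-term asymptotics and Gumbel fluctuations. We prove the same for the radius of the largest eigenvalue-free disc centred in the bulk. The entries need not have a density, and only their first two moments are prescribed. The proof carries the comparison of atypical events, used by Cipolloni, Erd\H os and Xu for the spectral radius, into the bulk. There we show that polynomially rare local events at several locations have asymptotically the same joint probability as for the Ginibre process.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues $\sigma_1,\dots,\sigma_n$ of an $n\times n$ matrix $X$ with centred i.i.d.\ entries of variance $1/n$ fill the unit disc at typical spacing $n^{-1/2}$. How evenly they do so in a bulk region $\Omega$ is measured by the \emph{largest gap} and the \emph{largest hole},
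\begin{equation}\label{defr}
r_{\gap}:=\max_{i:\,\sigma_i\in\Omega}\ \min_{j\ne i}|\sigma_i-\sigma_j|,\qquad
r_{\hole}:=\max_{z\in\Omega}\ \min_i|z-\sigma_i| .
\end{equation}
For independent points both are of order $(\log n/n)^{1/2}$; see \cite{Jan} for the limit law of the second. Eigenvalue repulsion should make them much smaller.

For Hermitian matrices the corresponding question has been answered. Ben Arous and Bourgade \cite{BB} found the size of the largest gap of the GUE, and Feng and Wei \cite{FW} found its Gumbel fluctuations. Universality among Wigner matrices is due to Bourgade \cite{Bou} and to Landon, Lopatto and Marcinek \cite{LLM}.

In two dimensions the known results concern exactly solvable ensembles. Alishahi and Zamani \cite{AZ} determined the largest empty cap of the spherical ensemble to leading order. For complex Ginibre matrices, Lopatto and Otto \cite{LO} proved that $n^2r_{\gap}^4/(4\log n)\to1$, and Moreillon \cite{Mor} recently obtained the Gumbel law for $r_\gap$. These proofs use the determinantal structure. For non-Gaussian entries, the best upper bound known to us is $n^{-1/2+\xi}$ for every $\xi>0$, from the local circular law \cite{BYY}. Bulk universality, proved by Tao and Vu \cite{TV} with four matching moments and by Maltsev and Osman \cite{MO} in general, does not determine \eqref{defr}. The extreme gap occurs at a given place with probability about $1/n$, which is far below the additive errors in those theorems.

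We prove that both quantities in \eqref{defr} are universal down to their fluctuations. For $\bullet\in\{\gap,\hole\}$,
\[
n r_\bullet^2=s_n^\bullet+\frac{\mathsf G_n}{\sqrt{\log n}},\qquad
s_n^\bullet=2\sqrt{\log n}-\tfrac12\log\log n-\log 4\pi+c_\bullet+o(1),
\]
where $c_\gap=4$, $c_\hole=2$, the sequence $s_n^\bullet$ does not depend on the entry distribution, and $\mathsf G_n$ converges to a standard Gumbel variable. For $r_\hole$ this appears to be new even in the Gaussian case.

\medskip

Our starting point is the work of Cipolloni, Erd\H os and Xu \cite{CEX} on the spectral radius, continued in \cite{CEX2}. They treat an extremal statistic through Girko's formula as a collection of atypical local events. The smallness of these events is preserved twice: in a Green function comparison (GFT), which is iterated as in \cite{EX}, and in a decorrelation estimate between distant shift parameters $z$. We follow this plan, and Step 1 below is their iteration in Lindeberg form. The bulk presents two further obstacles.

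First, outside the unit disc a small singular value of $X-z$ is itself a rare event. In the bulk, a singular value below $n^{-1-\omega}$ occurs with probability about $n^{-2\omega}$, which is much larger than $1/n$. So the small $\eta$ part of Girko's formula cannot be discarded pointwise in $z$. We show that its \emph{integral} is negligible with probability $1-n^{-D}$. The reason is that a small singular value at $K$ separated points costs about $K$ independent factors, even if the points are closer than the eigenvalue spacing.

Second, a GFT in the bulk only removes a small Gaussian component, so we need relative errors for Gaussian divisible matrices. We apply the partial Schur decomposition, which goes back to \cite{EKS} and was brought to this setting in \cite{MO}, to \emph{all} eigenvalues in a few mesoscopic discs. We do not evaluate the resulting integral. Instead we show that these eigenvalues form a mixture of Coulomb gases with frozen exterior, up to a factor $1+o(1)$. Hermite's interpolation formula then shows that each of these gases is exponentially close to the Ginibre process near the centres of the discs. This gives comparison and decorrelation at once. Freezing the exterior is an old idea for Hermitian matrices \cite{ERSY}; for conditional measures of planar gases see \cite{BQ,BL}.

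\subsection*{Notations and conventions}
We write $\D(z,r)$ for an open disc, $|\cdot|$ for the area of a set, and $\langle\cdot\rangle$ for the normalized trace. For a matrix, $|Y|^2:=Y^*Y$. The \emph{compression} of $Y$ to a subspace is $O^*YO$, where the columns of $O$ are an orthonormal basis of the subspace; it is defined up to unitary conjugation. The compression to $v^\perp$ is denoted by $Y_v$. For $\cB\subset\R^M$, the set $\cB^\delta$ is the closed $\delta$-neighbourhood in the maximum norm.

Constants $c,C$, and those implicit in $\lesssim$, do not depend on $n$, which is always large. An event has \emph{very high probability} if its probability exceeds $1-n^{-D}$ for every fixed $D$. We write $Y\prec Z$ or $Y=O_\prec(Z)$ if $|Y|\le n^\xi Z$ with very high probability for every fixed $\xi>0$. The \emph{bulk} is a disc $|z|\le1-\kappa$ with arbitrary fixed $\kappa>0$, and all estimates are uniform there.

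\section{Statement of the main result}

\begin{assumption}\label{ass}
The entries of $X$ are independent copies of $n^{-1/2}\chi$, where $\chi$ is a complex random variable with $\E\chi=\E\chi^2=0$, $\E|\chi|^2=1$ and finite moments of all orders.
\end{assumption}

With $\Gamma(l+1,s):=\int_s^\infty u^le^{-u}\dd u$, define
\begin{equation}\label{defI}
h(s):=\prod_{l\ge0}\frac{\Gamma(l+1,s)}{l!},\qquad I_\gap(s):=e^sh(s),\qquad I_\hole(s):=\frac{s^3}4h(s).
\end{equation}

\begin{theorem}\label{main}
Let $X$ satisfy Assumption \ref{ass}. Let $\Omega\subset\D(0,1)$ be compact with $|\Omega|>0$ and $|\partial\Omega|=0$. For $\bullet\in\{\gap,\hole\}$, let $s_n^\bullet$ be the largest solution of $n|\Omega|I_\bullet(s)=\pi$. Then for every $x\in\R$,
\[
\lim_{n\to\infty}\P\Big(\sqrt{\log n}\,\big(nr_\bullet^2-s_n^\bullet\big)\le x\Big)=\exp(-e^{-x}).
\]
\end{theorem}

\begin{remark}
The expansion of $s_n^\bullet$ in the introduction follows from the classical asymptotics \cite{For}
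\[
\log h(s)=-\tfrac14s^2-\tfrac12s\log s+(1-\tfrac12\log2\pi)s+o(s).
\]
Discrete laws such as $\chi=(\pm1\pm\ii)/\sqrt2$ are allowed in Theorem \ref{main}. Real matrices are not covered, since Step 3 uses the complex Schur decomposition.
\end{remark}

\section{Summary of the methods of the proof}

\subsection{Hermitization and local laws}
For a square matrix $Y$, let $\lambda_1^z\le\lambda_2^z\le\dots$ be the singular values of $Y-z$, and set
\[
H^z:=\begin{pmatrix}0&Y-z\\(Y-z)^*&0\end{pmatrix},\quad G^z(\ii\eta):=(H^z-\ii\eta)^{-1},\quad
L_Y(z,\eta):=\log\det(|Y-z|^2+\eta^2).
\]
Thus $L_Y=\log|\det(H^z-\ii\eta)|$. Let $\Xi_Y$ be the point process of eigenvalues of $\sqrt nY$. Girko's formula reads
\begin{equation}\label{girko}
\Xi_Y(f):=\sum_{w\in\Xi_Y}f(w)=\frac1{4\pi}\int\Delta f(w)\,L_Y(w/\sqrt n,0)\,\dd^2w,\qquad f\in C_c^2(\C).
\end{equation}
Let $m=m(z,\eta)>0$ solve $m^{-1}=\eta+m+|z|^2/(\eta+m)$, and put
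\[
U(z,\eta):=\log\big(|z|^2+(\eta+m)^2\big)-m^2,\qquad U(z):=|z|^2-1 .
\]
In the bulk, $m$ and $U$ are smooth up to $\eta=0$. Moreover $m(z,0)=\sqrt{1-|z|^2}$, $U(z,0)=U(z)$ and $\partial_\eta U=2m$.

\begin{theorem}[{\cite[Theorem 5.2]{AEK}}]
Let $\sqrt nY$ be an $n\times n$ matrix with independent centred entries of variance one and uniformly bounded moments of each order. Simultaneously for all $z$ in the bulk and $n^{-3}\le\eta\le2$,
\begin{equation}\label{LL}
\max_{u,v}|G^z_{uv}(\ii\eta)|\prec1+\frac1{n\eta},\qquad
\langle\Im G^z(\ii\eta)\rangle-m\prec\frac1{n\eta},\qquad
L_Y(z,\eta)-nU(z,\eta)\prec1 .
\end{equation}
\end{theorem}

The cited theorem needs no density and gives the first two bounds for $\eta\ge n^{-1+\xi}$. They extend to smaller $\eta$ by the monotonicity of $\eta\Im G_{uu}$, and to all parameters simultaneously by a grid argument. The third bound follows by integrating the second over $[\eta,n^{100}]$. We also use the standard fact that $\|Y\|\le C$ with very high probability.

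We fix throughout
\[
\tau:=10^{-3},\qquad \omega_0:=\tau/100,\qquad t:=n^{-\tau},\qquad N:=n/t,\qquad \eta_0:=n^{-1-\omega_0}.
\]
Let $\beta_{ab}$ be independent Bernoulli variables of mean $(1-t)^3$. Let $W$ have independent centred complex Gaussian entries of variance $1/N$; we use this letter in every dimension. Define
\[
\wh X:=A+W,\qquad A_{ab}:=\beta_{ab}X_{ab}/(1-t).
\]
The mixed moments of the entries of $X$ and $\wh X$ agree up to order three. At order four they differ by $O(tn^{-2})$.

Set $\eta_z:=t\sqrt{1-|z|^2}$, $P_z:=|A-z|^2+\eta_z^2$ and $\wt P_z:=|(A-z)^*|^2+\eta_z^2$. We call $A$ \emph{$\xi$-regular} if $\|A\|\le C$ and, for all $z$ in the bulk,
\begin{equation}\label{reg}
\big|nU(z)+N\eta_z^2-\log\det P_z\big|\le n^\xi,\qquad
\big|\Tr P_z^{-1}-N\big|\le\frac{n^\xi}{t^2},\qquad
\eta_z^2\Tr P_z^{-1}\wt P_z^{-1}\ge\frac n2 .
\end{equation}
This holds with very high probability. Indeed, let $b=\sqrt{1-t}$. Then $m(z/b,\eta_z/b)=b\sqrt{1-|z|^2}$, and the first two bounds are \eqref{LL} for $A/b$. The quantity in the third bound equals $\partial_z\partial_{\bar z}L_A(z,\eta)$ at $\eta=\eta_z$. On a disc of radius of order one we have the interpolation inequality
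\begin{equation}\label{interp}
|F|\le\alpha,\quad|\nabla^3F|\le\beta,\quad\alpha\le\beta\quad\Longrightarrow\quad|\nabla^jF|\lesssim\alpha^{1-j/3}\beta^{j/3},\quad j=1,2 .
\end{equation}
Derivatives of $L_A$ in $(z,\eta)$ of order $j\ge1$ are $O(n\eta^{-j})$. Applying \eqref{interp} to the last error in \eqref{LL} gives $\partial_z\partial_{\bar z}L_A=n(1+o(1))$, as claimed.

Finally, for a standard complex Gaussian vector $g$, any vector $y$ and any matrix $S$,
\begin{equation}\label{gauss}
\E e^{-\|y+Sg\|^2}\le\det(1+S^*S)^{-1},\qquad\text{and}\qquad\det(1+S^*S)\ge e^{\Tr S^*S/2}\ \text{ if }\|S\|\le1 .
\end{equation}

\subsection{The Ginibre process}
Let $\Xi$ be the stationary determinantal process on $\C$ with kernel $\mathcal K(z,w)=\pi^{-1}e^{z\bar w-|z|^2/2-|w|^2/2}$. A disc of radius $\sqrt s$ is empty with probability $h(s)$ \cite{HKPV}. If $0\le\mathcal K_1\le\mathcal K_2\le1$ are trace class kernels, the first determinantal process can be realized as a subset of the second \cite{Gol,Lyo}. Hence their laws satisfy
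\begin{equation}\label{dom}
d_{\rm TV}\le\Tr(\mathcal K_2-\mathcal K_1).
\end{equation}

For a square $Q$, let $E_\gap(Q,r)$ be the set of configurations having a point in $Q$ at distance more than $r$ from all other points. Let $E_\hole(Q,r)$ be the set of configurations at distance more than $r$ from some $y\in Q$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{gin}
\emph{(i)} The logarithmic derivatives of $h$, $I_\gap$ and $I_\hole$ are $-(\frac12+o(1))s$ as $s\to\infty$.

\emph{(ii)} Let $s=(2+o(1))\sqrt{\log n}$, and let the side of $Q$ lie between $\frac12\log n$ and $2\log^2n$. Then
\[
\P\big(\Xi\in E_\bullet(Q,\sqrt s)\big)=(1+o(1))\,\pi^{-1}|Q|\,I_\bullet(s).
\]

\emph{(iii)} Fix $p$ and $D$. The restrictions of $\Xi$ to $p$ subsets of $\D(0,n)$ at mutual distances at least $\log n$ are independent up to an error $n^{-D}$ in total variation.
\end{lemma}

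\subsection{Proof strategy}
Theorem \ref{main} will follow from Lemma \ref{gin} and a comparison with relative error.

\begin{theorem}\label{comp}
Fix $p$ and $D$, and let $\epsilon>0$ be sufficiently small. Let $z_1,\dots,z_p$ lie in the bulk. Let $\bs f=(f_1,\dots,f_M)$, $M\le n^\epsilon$, be real $C^2$ functions supported in $\bigcup_j\D(\sqrt nz_j,n^\epsilon)$, with $\|\Delta f_i\|_\infty\le n^\epsilon$. Then for every Borel set $\cB\subset\R^M$,
\[
\P\big(\Xi_X(\bs f)\in\cB\big)\le(1+n^{-\epsilon})\,\P\big(\Xi(\bs f)\in\cB^{n^{-\epsilon}}\big)+O(n^{-D}).
\]
The same holds with $\Xi_X$ and $\Xi$ exchanged.
\end{theorem}

The proof has three steps, carried out in Sections \ref{sec1}--\ref{sec3}.

\medskip\noindent\emph{Step 1.} We compare $X$ with $\wh X$ after cutting off Girko's formula at $\eta_0$.

\begin{proposition}\label{step1}
Let $\bs V=(V_i)_{i\le M}$, $M\le n^{\omega_0}$, where $V_i(Y)=\int L_Y\,\dd\nu_i$. Here the $\nu_i$ are signed measures on $(\text{bulk})\times[\eta_0,1]$ of total variation at most $n^{\omega_0}$. For $\delta\ge n^{-\omega_0}$, any fixed $D$ and any Borel set $\cB$,
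\[
\P(\bs V(X)\in\cB)\le(1+n^{-\tau/3})\,\P(\bs V(\wh X)\in\cB^\delta)+n^{-D}.
\]
The same holds with $X$ and $\wh X$ exchanged.
\end{proposition}

\noindent\emph{Step 2.} We show that the cutoff is harmless. Let $\mathcal R_Y(z,\eta):=L_Y(z,\eta)-L_Y(z,0)\ge0$.

\begin{proposition}\label{step2}
For any $D>0$ and $0<\omega\le\omega_0$ there is $\gamma>0$ with the following property. For $Y\in\{X,\wh X\}$, with probability at least $1-n^{-D}$,
\begin{equation}\label{Rbound}
n\int_{\D(z,n^{-1/2})}\mathcal R_Y(\zeta,n^{-1-\omega})\,\dd^2\zeta\le n^{-\gamma}\qquad\text{for all $z$ in the bulk.}
\end{equation}
\end{proposition}

\noindent\emph{Step 3.} We compare $\wh X$ with independent Ginibre processes.

\begin{proposition}\label{step3}
Fix $p$ and $D$, and let $\epsilon>0$ be sufficiently small. Let $z_1,\dots,z_p$ lie in the bulk, with $\sqrt n|z_i-z_j|\ge n^{30\epsilon}$ for $i\ne j$. Let $\cE$ be any event determined by the points in $\bigcup_j\D(\sqrt nz_j,2n^\epsilon)$. Then
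\[
\P(\Xi_{\wh X}\in\cE)=(1+O(n^{-2\epsilon}))\,\P^{\otimes}(\cE)+O(n^{-D}),
\]
where under $\P^\otimes$ the $p$ discs carry independent copies of $\Xi$.
\end{proposition}

We now deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{comp}]
There is $l\le p^2$ such that, with $\epsilon'=30^l\epsilon$, no distance $\sqrt n|z_i-z_j|$ lies in $(n^{\epsilon'},n^{30\epsilon'}]$. The supports of the $f_i$ are then covered by at most $p$ discs of radius $2n^{\epsilon'}$ whose centres are $n^{30\epsilon'}$ apart. Proposition \ref{step3} and Lemma \ref{gin}(iii) give, for every Borel set $\cB$,
\[
\P(\Xi_{\wh X}(\bs f)\in\cB)=(1+O(n^{-2\epsilon}))\,\P(\Xi(\bs f)\in\cB)+O(n^{-D}).
\]
Let $V_i(Y)$ be the right side of \eqref{girko} for $f_i$, with $L_Y(\cdot,0)$ replaced by $L_Y(\cdot,\eta_0)$. By Proposition \ref{step2}, with probability $1-n^{-D}$ we have $|V_i(Y)-\Xi_Y(f_i)|\lesssim n^{3\epsilon-\gamma}$ for all $i$, both for $Y=X$ and for $Y=\wh X$. This is less than $n^{-\epsilon}/3$ for small $\epsilon$. Proposition \ref{step1} with $\delta=n^{-\epsilon}/3$ completes the proof.
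\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We drop the index $\bullet$. Put $s=s_n+x/\sqrt{\log n}$ and $r=\sqrt s$. By Lemma \ref{gin}(i), $s\sim2\sqrt{\log n}$ and $n|\Omega|I(s)/\pi\to e^{-x}$. Let $Q_1,\dots,Q_p$ be squares meeting $\sqrt n\,\Omega$, with sides in $[\log n,\log^2n]$ and mutual distances at least $2\log n$. We claim that, uniformly in the squares,
\begin{equation}\label{joint}
\P\Big(\Xi_X\in\bigcap_{j}E(Q_j,r)\Big)=(1+o(1))\prod_{j}\frac{|Q_j|}\pi I(s).
\end{equation}

Let $\delta=(\log n)^{-2}$. For $y\in\delta\mathbb Z^2$ within distance $\delta$ of a square and $\varrho\in\{\delta,r-2\delta\}$, choose
\[
1_{\D(y,\varrho)}\le f_{y,\varrho}\le1_{\D(y,\varrho+\delta)},\qquad|\Delta f_{y,\varrho}|\lesssim\delta^{-2}.
\]
There are $O((\log n)^8)$ such functions. If a configuration $\Xi'$ lies in $E_\hole(Q,r)$, then $\Xi'(f_{y,r-2\delta})=0$ for some $y$ near $Q$. If it lies in $E_\gap(Q,r)$, then $\Xi'(f_{y,\delta})\ge1\ge\Xi'(f_{y,r-2\delta})$ for some such $y$. Conversely, if these relations hold up to an error $1/2$, then $\Xi'\in E(Q^+,r-5\delta)$. Here $Q^\pm$ is the concentric square with side changed by $\pm1$.

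Theorem \ref{comp} with $D=p+1$ therefore bounds the left side of \eqref{joint} from above by
\[
(1+o(1))\,\P\Big(\Xi\in\bigcap_jE(Q_j^+,r-5\delta)\Big)+O(n^{-p-1}).
\]
Exchanging the two processes gives the analogous lower bound with $Q_j^-$ and $r+5\delta$. Since $r^3\delta\to0$, Lemma \ref{gin} yields \eqref{joint}.

Now take a periodic array of squares of side $\log^2n$, separated by corridors of width $2\log n$. Keep those contained in $\sqrt n\,\Omega$. Since $|\partial\Omega|=0$, the rest of $\sqrt n\,\Omega$ can be covered by squares of side $\log n$ with total area $o(n)$. By \eqref{joint} with $p=1$, the event $E(Q,r)$ occurs for one of these small squares with probability $o(1)$. By \eqref{joint} again, the number of large squares with $\Xi_X\in E(Q,r)$ has $p$-th factorial moment tending to $e^{-px}$. So it is asymptotically Poisson with mean $e^{-x}$, and $\P(nr_\bullet^2\le s)\to\exp(-e^{-x})$.
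\end{proof}

\section{Step 1. Green function comparison with relative error}\label{sec1}

\begin{proof}[Proof of Proposition \ref{step1}]
Let $X^{(0)}=X,\dots,X^{(n^2)}=\wh X$ be obtained by replacing one entry at a time. The local law \eqref{LL} holds uniformly for these matrices. Fix an integer $J>2(D+1)/\tau$ and set
\[
\cB_l:=\cB^{l\delta/2J},\qquad p_l:=\max_j\P\big(\bs V(X^{(j)})\in\cB_l\big).
\]
Convolution with a product mollifier gives $1_{\cB_l}\le F_l\le1_{\cB_{l+1}}$, with all partial derivatives of order $k\le5$ bounded by $C\delta^{-k}$.

Consider the $j$-th replacement. Let $Y(x)$ be the matrix with value $x$ at the position concerned, and let $g(x):=F_l(\bs V(Y(x)))$. By \eqref{LL} and the resolvent identity, there is an event of very high probability, depending only on $Y(0)$, with the following property. All entries of $G^z(\ii\eta)$ for $Y(x)$ are at most $n^{2\omega_0}$ whenever $|x|\le n^{-1/2+\omega_0}$, $z$ is in the bulk and $\eta_0\le\eta\le1$.

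A $k$-th derivative of $L_{Y(x)}$ in $x,\bar x$ is a bounded sum of products of $k$ resolvent entries. On this event and in this range of $x$ we thus have
\[
|\partial^kV_i|\lesssim n^{3k\omega_0},\qquad|\partial^kg|\lesssim n^{5k\omega_0},\qquad1\le k\le5 .
\]
In particular $\bs V$ varies by $o(\delta)$ over the range. So either $g$ vanishes on the whole range, or $\bs V(Y(x))\in\cB_{l+2}$ on the whole range. Expand $g$ to fourth order at $0$ and use the matching of moments. Values of $x$ outside the range contribute less than any power of $n$. We obtain
\[
\big|\E F_l(\bs V(X^{(j)}))-\E F_l(\bs V(X^{(j-1)}))\big|\le C\big(tn^{-2+20\omega_0}+n^{-5/2+25\omega_0}\big)p_{l+2}+n^{-D-3}.
\]
Summing over $j$ gives, for $l\le2J-2$,
\[
p_l\le\P(\bs V(\wh X)\in\cB^\delta)+n^{-\tau/2}p_{l+2}+n^{-D-1}.
\]
Iterating this $J$ times and using $p_{2J}\le1$ proves the claim. The argument is symmetric in $X$ and $\wh X$.
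\end{proof}

\section{Step 2. The small $\eta$ part of Girko's formula}\label{sec2}

We first show that resolvent columns at nearby points are far from linearly dependent. Let $e$ be a deterministic unit vector and let $K$ be fixed. Let $\zeta_1,\dots,\zeta_K$ lie in a bulk disc of radius $n^{-1/2}$, at mutual distances at least $1/n$. Put
\[
x_j:=(\wh X-\zeta_j)^{-1}e,\qquad\bs x:=(x_1,\dots,x_K)=Q\Gamma,\qquad Z:=\operatorname{diag}(\zeta_j),\qquad T:=\Gamma Z\Gamma^{-1}.
\]
Here $Q^*Q=1$, and $\Gamma$ is upper triangular with positive diagonal. So $T$ is upper triangular with diagonal $Z$.

\begin{lemma}\label{nondeg}
We have $\max_{i<j}|T_{ij}|\prec n^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $D$ and a small $\xi>0$.

\emph{A priori bounds.} We show that $\|\Gamma^{\pm1}\|<n^C$ with probability $1-n^{-D}$, for some $C=C(D,K)$. The distance of a row of $\wh X-\zeta_j$ from the span of the others is the modulus of a shifted Gaussian of variance $1/N$. This bounds $\|(\wh X-\zeta_j)^{-1}\|$, and hence $\|\Gamma\|$.

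Next, for a unit vector $c\in\C^K$,
\[
\prod_j(\wh X-\zeta_j)\,\bs xc=\varphi(\wh X)e,\qquad\varphi(w):=\sum_jc_j\prod_{i\ne j}(w-\zeta_i).
\]
Evaluation at the $\zeta_j$ shows that $\varphi$ has a coefficient of size at least $n^{-K}$. Apply Gram--Schmidt to $e,\wh Xe,\dots,\wh X^{K-1}e$, obtaining $u_1,\dots,u_K$. Given $A$ and $Wu_1,\dots,Wu_{j-1}$, the vector $Wu_j$ is a fresh Gaussian vector. So the component of $\wh Xu_j$ orthogonal to $u_1,\dots,u_j$ has length at least $1/n$ with very high probability. In the basis $(u_j)$, the vectors $\wh X^je$ therefore form a triangular matrix with bounded entries and diagonal at least $n^{-K}$. Thus $\|\bs xc\|\ge n^{-C}$.

By \eqref{LL} we may also assume that
\begin{equation}\label{Jac}
\mathcal J:=\prod_j|\det(\wh X-\zeta_j)|^2\le\exp\Big(n\sum_jU(\zeta_j)+n^\xi\Big).
\end{equation}
We condition on a $\xi$-regular $A$. The upper left $j\times j$ block of $T$ depends only on $x_1,\dots,x_j$. Considering the first column with a large entry, it suffices to exclude the event
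\begin{equation}\label{bad}
\max_{i<j<K}|T_{ij}|<2n^{-1/2+\xi},\qquad\max_{i<K}|T_{iK}|>n^{-1/2+\xi},\qquad\|\Gamma^{\pm1}\|<n^C .
\end{equation}

\emph{A Kac--Rice bound.} Let $\mathcal S$ be the open set of $n\times K$ matrices satisfying \eqref{bad}. The affine map $\Psi(\bs y)=\wh X\bs y-\bs yZ-(e,\dots,e)$ has real Jacobian $\mathcal J$ and vanishes only at $\bs x$. Apply Fatou's lemma to the normalized volume of $\{\bs y\in\mathcal S:\|\Psi(\bs y)\|\le\varrho\}$ as $\varrho\to0$. This gives
\begin{equation}\label{KR}
\E\big[1_{\mathcal S}(\bs x)\mathcal J^{-1}\big]\le\int_{\mathcal S}\Big(\frac N\pi\Big)^{nK}(\det\Gamma)^{-2n}\exp\Big(-N\big\|AQ-QT-(e,\dots,e)\Gamma^{-1}\big\|_{\rm HS}^2\Big)\dd\bs y .
\end{equation}
Here $\bs y=Q\Gamma$, and the integrand is the density of $\Psi(\bs y)$ at $0$.

Cover the admissible $\Gamma$ by $n^{O(1)}$ balls of radius $n^{-C'}$, with admissible centres and $C'$ large. On each ball we may replace $\Gamma$ by the centre, at the cost of a factor $2$. We then substitute $\bs y=Q\Gamma$ with this fixed $\Gamma$. The new $Q=(q_1,\dots,q_K)$ is a free variable with $\|Q^*Q-1\|\le n^{-10}$, and the Jacobian cancels $(\det\Gamma)^{-2n}$. The exponent becomes
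\[
-N\sum_j\|(A-\zeta_j)q_j-b_j\|^2,\qquad b_j:=\sum_{i<j}T_{ij}q_i+c_je,
\]
with constants $c_j$. Write $\eta_j,P_j,\wt P_j$ for the values at $\zeta_j$. Insert the factor $2\exp\big(N\sum_j\eta_j^2(1-\|q_j\|^2)\big)\ge1$ and extend the integral to all $Q$. With $y_j=P_j^{-1}(A-\zeta_j)^*b_j$ we have
\[
\|(A-\zeta_j)q_j-b_j\|^2+\eta_j^2\|q_j\|^2=(q_j-y_j)^*P_j(q_j-y_j)+\eta_j^2\,b_j^*\wt P_j^{-1}b_j .
\]
Dropping the last term for $j<K$, we bound the contribution of one ball by
\begin{equation}\label{oneball}
4\prod_j\frac{e^{N\eta_j^2}}{\det P_j}\cdot\E\exp\big(-N\eta_K^2\,b_K^*\wt P_K^{-1}b_K\big).
\end{equation}
In this expectation $q_j=y_j+(NP_j)^{-1/2}g_j$ recursively, with independent standard Gaussian vectors $g_j$.

\emph{The gain.} Choose $i$ maximizing $|T_{iK}|$, $i<K$, and condition on all $g_j$ with $j\ne i$. Since $\|P_j^{-1}(A-\zeta_j)^*\|\lesssim1/t$, the first bound in \eqref{bad} gives
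\[
b_K=\text{const}+T_{iK}(1+\Theta)(NP_i)^{-1/2}g_i,\qquad\|\Theta\|\lesssim n^{-1/2+\xi}/t .
\]
By \eqref{gauss} and monotonicity in $|T_{iK}|$, the expectation in \eqref{oneball} is at most $\det(1+S^*S)^{-1}$, where
\[
S:=n^{-1/2+\xi}\eta_K\wt P_K^{-1/2}(1+\Theta)P_i^{-1/2}.
\]
We have $\|S\|\le1$ and $\|P_i^{-1}-P_K^{-1}\|\lesssim n^{-1/2}t^{-4}$. So the last bound in \eqref{reg} gives $\Tr S^*S\ge n^{2\xi}/3$. By the first bound in \eqref{reg}, the product in \eqref{oneball} cancels the right side of \eqref{Jac} up to a factor $e^{Cn^\xi}$. Hence \eqref{Jac} and \eqref{bad} hold together with probability at most $n^{O(1)}\exp(Cn^\xi-n^{2\xi}/6)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step2}]
By a union bound it suffices to treat one disc $\D_0=\D(z,n^{-1/2})$. Let
\[
\mathcal A_Y(\omega):=n\,\big|\{\zeta\in\D_0:\lambda_1^\zeta\le n^{-1-\omega}\}\big| .
\]

\emph{(a) Reduction to an area bound.} We claim that on the event $\mathcal A_Y(\omega)\le1$,
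\begin{equation}\label{RA}
n\int_{\D_0}\mathcal R_Y(\zeta,n^{-1-2\omega})\,\dd^2\zeta\prec n^{-2\omega}+\mathcal A_Y(\omega)^{1/2}.
\end{equation}
If $\lambda_1^\zeta>\eta:=n^{-1-\omega}$, then by \eqref{LL} the integrand is at most
\[
2n^{-2\omega}\sum_i\frac{\eta^2}{(\lambda_i^\zeta)^2+\eta^2}\prec n^{-2\omega}.
\]
For the remaining $\zeta$, put $w=\sqrt n(\zeta-z)$ and $u(w):=L_Y(\zeta,0)-nU(\zeta)+|w|^2$. This function is subharmonic. By \eqref{LL} it is at most $n^\xi$ on $\D(0,3)$. It is at least $-n^\xi$ at any point of $\D(0,1)$ with $\lambda_1^\zeta>\eta$, and such a point exists. The Riesz representation and Harnack's inequality then give $\|u\|_{L^2(\D(0,1))}\lesssim n^\xi$. As $\mathcal R_Y=-u+O_\prec(1)$, the Cauchy--Schwarz inequality proves \eqref{RA}.

It remains to show that for all $\omega\le\omega_0$ and $D$ there is $\gamma>0$ with
\begin{equation}\label{area}
\P(\mathcal A_Y(\omega)>n^{-\gamma})\le n^{-D}.
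\end{equation}

\emph{(b) The case $Y=\wh X$.} Let $\theta=n^{-\omega}$ and
\[
\mathcal S_a:=\{\zeta\in\D_0:\|(\wh X-\zeta)^{-1}e_a\|\ge\sqrt n/(2\theta)\},\qquad1\le a\le n .
\]
If $\lambda_1^\zeta\le\theta/n$, the corresponding unit left singular vector $v$ satisfies $\|v\|_\infty^2\prec1/n$ by \eqref{LL}. So $|v(a)|\ge1/(2\sqrt n)$ for at least $n^{1-\xi}$ indices $a$, and $\zeta\in\mathcal S_a$ for each of them. Therefore $\mathcal A_{\wh X}(\omega)\prec\max_an|\mathcal S_a|$.

Fix $K\ge(D+2)/\omega$ and $\delta=n^{-\omega/(6K)}$. Take $\zeta_1,\dots,\zeta_K\in\D_0$ at mutual distances at least $\delta n^{-1/2}$, and let $e=e_a$. By Lemma \ref{nondeg}, $|T_{ij}|\le\delta^{-1}n^{-1/2}$ for $i<j$ with very high probability. The identity $T\Gamma=\Gamma Z$ reads
\[
(\zeta_j-\zeta_i)\Gamma_{ij}=\sum_{i<l\le j}T_{il}\Gamma_{lj},
\]
and back substitution gives $\|x_j\|\lesssim\delta^{-2(j-1)}\Gamma_{jj}$. Thus the unit vectors $\wh x_j=x_j/\|x_j\|$ have Gram determinant at least $c\delta^{2K^2}$.

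If $\zeta_j\in\mathcal S_a$, then $\|(\wh X-\zeta_j)\wh x_j\|\le2\theta n^{-1/2}$. With $\eta=n^{-1/2}$, Cauchy--Schwarz and \eqref{LL} give
\[
|\wh x_j(b)|^2\le2\eta^2\big[(|\wh X-\zeta_j|^2+\eta^2)^{-1}\big]_{bb}\prec n^{-1/2}.
\]
The vector $\wh x_j$ spans the kernel of $\wh X-\zeta_j$ with row $a$ deleted. After a change of phase it is a function of the other rows. Condition on these rows, assuming the Gram bound and $\|\wh x_j\|_\infty\le n^{-1/5}$ for all $j$. The random vector $\bs\eta=(\sqrt n\,e_a^*(\wh X-\zeta_j)\wh x_j)_{j\le K}$ then satisfies
\[
\big|\E e^{\ii\Re\sum_jw_j\bs\eta_j}\big|\le\exp\Big(-c\Big\|\sum_jw_j\wh x_j\Big\|^2\Big),\qquad\|w\|\le1/\theta .
\]
By Esseen's inequality \cite[Lemma 7.17]{TVbook}, $\P(\|\bs\eta\|_\infty\le2\theta)$ is at most $C\theta^{2K}$ times the integral of the left side over $\|w\|\le1/\theta$. Consequently
\[
\P(\zeta_1,\dots,\zeta_K\in\mathcal S_a)\lesssim\theta^{2K}\delta^{-2K^2}.
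\]
If $n|\mathcal S_a|\ge\delta$, the separated $K$-tuples in $\mathcal S_a^K$ have volume at least $(\delta/2n)^K$. By Markov's inequality, $\P(n|\mathcal S_a|\ge\delta)\lesssim\theta^{2K}\delta^{-3K^2}\le n^{-D-2}$. This proves \eqref{area}, and hence \eqref{Rbound}, for $\wh X$.

\emph{(c) The case $Y=X$.} With $\eta=n^{-1-\omega}$, let $V(Y)=n\int_{\D_0}\big(L_Y(\zeta,2\eta)-L_Y(\zeta,\eta)\big)\dd^2\zeta$. Then
\[
\tfrac12\mathcal A_Y(\omega)\le V(Y)\le4n\int_{\D_0}\mathcal R_Y(\zeta,\eta)\,\dd^2\zeta .
\]
By (b), $V(\wh X)\le4n^{-\gamma}$ with probability $1-n^{-D-1}$, for some $\gamma>0$. Proposition \ref{step1} transfers this to $V(X)\le4n^{-\gamma}+n^{-\omega_0}$, which gives \eqref{area} for $X$.
\end{proof}

\section{Step 3. Gaussian divisible ensemble: Comparison and decorrelation}\label{sec3}

We prove Proposition \ref{step3}. Let $\gamma$ be given by Proposition \ref{step2} for $\omega=\omega_0$, and let $\epsilon\le\min(\gamma,\tau)/100$. For $R\in[n^{2\epsilon},2n^{2\epsilon}]$, let $\cD_j$ be the closed disc of radius $Rn^{-1/2}$ about $z_j$, and let $\cD=\bigcup_j\cD_j$. For occupation numbers $\bs k=(k_1,\dots,k_p)$ with $k:=\sum k_j\le n^{5\epsilon}$, put $\cD^{\bs k}=\prod_j\cD_j^{k_j}$. Except in Lemma \ref{typical} and in the final averaging, $A$ is fixed and $\epsilon$-regular. We write $\P_A$ and $\E_A$ for the conditional law and expectation.

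\subsection{Partial Schur decomposition}
For a $d\times d$ matrix $B$ and $a\in\C$, define a measure on the unit sphere of $\C^d$ by
\[
\mu_{B,a}(\dd v):=e^{nU(a)}\Big(\frac N\pi\Big)^de^{-N\|(B-a)v\|^2}\,\frac{\dd S(v)}{2\pi},
\]
where $\dd S$ is the surface measure. For $\bs b\in\C^k$, start from $B_0=A$, integrate $v_i$ against $\mu_{B_{i-1},b_i}$, and put $B_i=(B_{i-1})_{v_i}$. Let $\Lambda_{\bs b}$ be the resulting finite measure for $Y=B_k+W$, modulo unitary conjugation. Set
\[
u_Y(\zeta):=\log|\det(Y-\zeta)|^2-nU(\zeta),\qquad
\mathcal W(\bs a,Y):=\prod_{i<j}|a_i-a_j|^2\prod_ie^{u_Y(a_i)} .
\]
For distinct indices $\bs i=(i_1,\dots,i_k)$, let $\wh X_{\bs i}$ be the compression of $\wh X$ to the orthogonal complement of the eigenvectors for $\sigma_{\bs i}=(\sigma_{i_1},\dots,\sigma_{i_k})$. For $F\ge0$ invariant under unitary conjugation,
\begin{equation}\label{schur}
\E_A\sum_{\bs i}F(\sigma_{\bs i},\wh X_{\bs i})=\int_{\C^k}\int F(\bs a,Y)\,\mathcal W(\bs a,Y)\,\Lambda_{\bs a}(\dd Y)\,\dd\bs a .
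\end{equation}
This is the formula of \cite[Section 4]{MO} for a Gaussian density. Indeed, splitting off an eigenpair $(a,v)$ has Jacobian $|\det(Y-a)|^2$, where $Y$ is the compression to $v^\perp$. The first column contributes $e^{-nU(a)}\mu_{B,a}$, and the rest of the first row integrates to one. Iteration gives \eqref{schur}.

The matrix $\wh X_{\bs i}$ does not depend on the order of the indices, and $\mathcal W$ is symmetric in $\bs a$ and positive almost everywhere. By \eqref{schur} and continuity in $\bs b$,
\begin{equation}\label{sym}
\Lambda_{\bs b}\text{ is symmetric in }b_1,\dots,b_k .
\end{equation}
Our aim is to remove the dependence of $\Lambda_{\bs a}$ on $\bs a$. By \eqref{sym} we can do this one coordinate at a time, always changing only the last step of the recursion.

We do so on the following sets. Let $\eta_1=n^{-1+2\tau}$ and $\iota_l=ln^{-1/4}$, and let $c_*>0$ be a small constant. For $0\le l\le2k$, let $\cG_l$ consist of the $(n-k)\times(n-k)$ matrices $Y$ such that:
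\begin{itemize}
\item[(G1)] $\eta_0\|(Y-\zeta)^{-1}\|\le2+\iota_l$ on $\cD$;
\item[(G2)] $\Tr\eta^2(|Y-\zeta|^2+\eta^2)^{-1}\ge c_*n\eta-4l$ for $\zeta\in\cD$ and $\eta_1\le\eta\le1$;
\item[(G3)] $u_Y\le n^{6\epsilon}+\iota_l$ on $\cD$;
\item[(G4)] for some monic polynomial $q$ of degree $k$ with $k_j$ zeros in each $\cD_j$, the function $u_Y+\log|q|^2$ is at most $n^\epsilon+\iota_l$ on $\cD$ and at least $-n^\epsilon-\iota_l$ on $\partial\cD$.
\end{itemize}
Let $\mathcal X_R$ be the event that $\wh X$ has at most $n^{5\epsilon}$ eigenvalues in $\cD$, and that removing all of them leaves a matrix $\wh X_{\bs i}\in\cG_0$.

\begin{lemma}\label{typical}
With probability $1-O(n^{-D})$, the event $\mathcal X_R$ holds for all $R\in[n^{2\epsilon},2n^{2\epsilon}]$ outside a set of relative measure $n^{-2\epsilon}$.
\end{lemma}

\begin{proof}
Assume \eqref{LL} and \eqref{Rbound} for $\wh X$. Apply \eqref{girko} to a cutoff function on scale $n^{2\epsilon}$. This shows that only $O(n^{4\epsilon})$ eigenvalues lie within $3n^{2\epsilon-1/2}$ of the $z_j$. So, outside a set of radii of relative measure $O(n^{2\epsilon-\gamma/2})$, the set $\partial\cD$ is at distance more than $\varrho:=n^{-1/2-\gamma/2}$ from the spectrum. Fix such a radius.

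The function $\log(\eta_0\|(\wh X-\zeta)^{-1}\|)$ is subharmonic off the spectrum and is at most $\frac12\mathcal R_{\wh X}(\zeta,\eta_0)$. For $\zeta\in\partial\cD$, averaging over $\D(\zeta,\varrho)$ and using \eqref{Rbound} bounds it by $1/(2\pi)<\log2$. For $Y=\wh X_{\bs i}$, the matrix $(Y-\zeta)^{-1}$ is a block of $(\wh X-\zeta)^{-1}$ and is holomorphic on $\cD$. The maximum principle gives (G1).

The Hermitization of $Y-\zeta$ is a compression of that of $\wh X-\zeta$, of codimension $2k$. By interlacing, the trace in (G2) differs from that for $\wh X$ by $O(k)$, and $L(\zeta,1/n)$ differs by $O(k\log n)$. So (G2) and (G3) follow from \eqref{LL}.

In (G4), let $q$ vanish at the removed eigenvalues. Then $u_Y+\log|q|^2=L_{\wh X}(\cdot,0)-nU$. We have $L_{\wh X}(\zeta,0)\le L_{\wh X}(\zeta,n^{-3})$ everywhere. On $\partial\cD$ the difference is at most one, since $\lambda_1^\zeta\ge\eta_0/2$ there. Now use \eqref{LL}.
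\end{proof}

\subsection{Changing one parameter}

\begin{lemma}\label{transport}
Let $B$ be a compression of $A$ of dimension $d\ge n-n^{5\epsilon}$, and let $a,a'\in\cD_j$. Then $\mu_{B,a}$ has mass at most $\exp(n^{6\epsilon})$. Moreover, there are a diffeomorphism $\phi$ of the sphere and a set $\mathcal N$ such that
\[
\|\phi(v)-v\|\le n^{-1/2+3\tau},\qquad\mu_{B,a}(\mathcal N)\le e^{-cn^{2\tau}},\qquad
\phi_*\big(1_{\mathcal N^c}\,\mu_{B,a}\big)\le(1+n^{-1/7})\,\mu_{B,a'} .
\]
\end{lemma}

\begin{proof}
Let $P=|B-a|^2+\eta_a^2$ and $F(a)=nU(a)+N\eta_a^2-\log\det P$, and define $P'$ likewise with $a'$. Then
\begin{equation}\label{mu}
\mu_{B,a}(\dd v)=e^{F(a)}\Big(\frac N\pi\Big)^d\det P\;e^{-Nv^*Pv}\,\frac{\dd S(v)}{2\pi}.
\end{equation}
By \eqref{reg} and interlacing, throughout the bulk
\[
|F|\lesssim n^{5\epsilon}\log n,\qquad|\Tr P^{-1}-N|\lesssim n^{5\epsilon}t^{-2}.
\]
Also $|\nabla^3F|\lesssim nt^{-3}$. As $|a-a'|\lesssim n^{-1/2+2\epsilon}$, \eqref{interp} gives $|F(a)-F(a')|\le n^{-1/6+2\tau}$.

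Let $g$ be a centred complex Gaussian vector with covariance $(NP)^{-1}$. Compare \eqref{mu} with the density of $g$ on a thin shell. For every subset $\mathcal N$ of the sphere this gives
\begin{equation}\label{shell}
\mu_{B,a}(\mathcal N)\lesssim n^3e^{F(a)}\,\P\big(g/\|g\|\in\mathcal N,\ \big|\|g\|-1\big|\le n^{-3}\big).
\end{equation}
In particular the mass bound holds.

Put $S=(P')^{-1/2}P^{1/2}$ and $\phi(v)=Sv/\|Sv\|$. Then $\|S-1\|\lesssim|a-a'|t^{-2}$, which gives the bound on $\phi(v)-v$. The Jacobian of $\phi$ is $\|Sv\|^{-2d}\det P/\det P'$. Write $x=\|Sv\|^2-1$. The density of the pullback $\phi^*\mu_{B,a'}$ with respect to $\mu_{B,a}$ has logarithm
\begin{equation}\label{ratio}
F(a')-F(a)+Nv^*Pv\,\frac x{1+x}-d\log(1+x).
\end{equation}
Let $\mathcal N$ be the set where $|Nv^*Pv-d|>2n^{1/2+\tau}$ or $|x|>3n^{-1+5\tau}$. Outside $\mathcal N$, the quantity \eqref{ratio} is $O(n^{-1/6+2\tau})$, which proves the last claim.

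To estimate $\mu_{B,a}(\mathcal N)$, write $g=(NP)^{-1/2}g_0$ with $g_0$ standard. Then $Ng^*Pg=\|g_0\|^2$ and $\|Sg\|^2-\|g\|^2=g_0^*\Theta g_0$, where
\[
\Theta=N^{-1}\big((P')^{-1}-P^{-1}\big),\qquad\|\Theta\|\le n^{-3/2+4\tau},\qquad|\Tr\Theta|\le n^{-1+2\tau}.
\]
By Bernstein's inequality the probability in \eqref{shell} is at most $e^{-cn^{2\tau}}$.
\end{proof}

\begin{lemma}\label{stable}
Let $B$ and $\Theta$ be deterministic matrices of dimension $n-k$, with $\operatorname{rank}\Theta\le4$ and $\|\Theta\|\lesssim n^{-1/2+3\tau}$. Let $Y=B+W$ and $l<2k$. Outside an event of probability $e^{-cn^{2\tau}}$, the condition $Y\in\cG_l$ implies
\[
Y+\Theta\in\cG_{l+1},\qquad\sup_\cD|u_{Y+\Theta}-u_Y|\le n^{-1/3}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in\cD$, $\eta\in[\eta_1,1]$ and a unit vector $y$. We claim that if $Y\in\cG_l$, then outside an event of probability $e^{-cn^{2\tau}}$,
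\begin{equation}\label{iso}
y^*\big(|(Y-\zeta)^*|^2+\eta^2\big)^{-1}y\lesssim\frac1{t\eta}.
\end{equation}
By unitary invariance of $W$ we may take $y=e_1$. Let $r$ be the first row of $Y-\zeta$ and $Y_1$ the matrix of the other rows. Put $S=\eta^2(Y_1^*Y_1+\eta^2)^{-1}\le1$. By the Schur complement formula, the left side of \eqref{iso} equals $(\eta^2+rSr^*)^{-1}$. Given $Y_1$, \eqref{gauss} and Markov's inequality show that
\[
\P\big(NrSr^*\le\tfrac14\Tr S\big)\le e^{-\Tr S/4}.
\]
Since $Y_1^*Y_1\le|Y-\zeta|^2$, (G2) implies $\Tr S\gtrsim n\eta$. This proves \eqref{iso}, and the same bound holds with $|Y-\zeta|^2$. By a grid argument, both hold simultaneously for all $\zeta$ and $\eta$, with $y$ ranging over the at most eight singular vectors in a decomposition of $\Theta$.

Let $(v_i)$ be the left or the right singular vectors of $Y-\zeta$. Then \eqref{iso} gives $\sum_{\lambda_i^\zeta\le\eta}|y^*v_i|^2\lesssim\eta/t$ for $\eta_1\le\eta\le1$. By (G1) and a dyadic decomposition,
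\[
\sum_i\frac{|y^*v_i|^2}{\lambda_i^\zeta}\lesssim\frac{\eta_1}{t\eta_0}+\frac{\log n}t\le n^{4\tau}.
\]
So for any two of these vectors $y,y'$,
\[
|y^*(Y-\zeta)^{-1}y'|\lesssim n^{4\tau},\qquad\|(Y-\zeta)^{-1}y\|^2+\|y^*(Y-\zeta)^{-1}\|^2\lesssim n^{4\tau}/\eta_0 .
\]
Now use the Sylvester and Woodbury identities. Adding $\Theta$ multiplies $\det(Y-\zeta)$ by $1+O(n^{-1/2+7\tau})$, and changes $(Y-\zeta)^{-1}$ by $O(n^{-1/2+7\tau}/\eta_0)$ in norm. This gives the bound on $u_{Y+\Theta}-u_Y$, and (G1), (G3), (G4) at level $l+1$. The trace in (G2) changes by at most $\operatorname{rank}\Theta$.
\end{proof}

For $\bs a,\bs b\in\cD^{\bs k}$ define
\[
\Phi_l(\bs b,\bs a):=\int_{\cG_l}\mathcal W(\bs a,Y)\,\Lambda_{\bs b}(\dd Y).
\]
Let $\bs z\in\cD^{\bs k}$ list each centre $z_j$ exactly $k_j$ times.

\begin{lemma}\label{freeze}
For all $\bs a\in\cD^{\bs k}$,
\[
\Phi_0(\bs a,\bs a)\le(1+n^{-1/10})\Phi_k(\bs z,\bs a)+e^{-n^\tau},\qquad
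\Phi_k(\bs z,\bs a)\le(1+n^{-1/10})\Phi_{2k}(\bs a,\bs a)+e^{-n^\tau}.
\]
\end{lemma}

\begin{proof}
Let $\bs b,\bs b'\in\cD^{\bs k}$ differ in one coordinate. It suffices to prove
\begin{equation}\label{onestep}
\Phi_l(\bs b,\bs a)\le(1+2n^{-1/7})\,\Phi_{l+1}(\bs b',\bs a)+e^{-cn^{2\tau}}
\end{equation}
and to apply this $k$ times. By \eqref{sym}, we may assume that this coordinate is the last. Fix $B=B_{k-1}$, and take $\phi$ and $\mathcal N$ from Lemma \ref{transport} for the pair $b_k,b_k'$.

There is a unitary $O$ with $Ov=\phi(v)$, $\operatorname{rank}(O-1)\le2$ and $\|O-1\|=\|\phi(v)-v\|$. Thus $B_{\phi(v)}$ is unitarily equivalent to $(O^*BO)_v=B_v+\Theta$, with $\Theta$ as in Lemma \ref{stable}. By (G3), $\mathcal W\le\exp(n^{12\epsilon})$ on $\cG_l$. Lemma \ref{stable} therefore gives
\[
\E\big[(\mathcal W1_{\cG_l})(\bs a,B_v+W)\big]\le e^{kn^{-1/3}}\,\E\big[(\mathcal W1_{\cG_{l+1}})(\bs a,B_{\phi(v)}+W)\big]+e^{-cn^{2\tau}}.
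\]
Integrate this against $\mu_{B,b_k}$ using Lemma \ref{transport}, and then over $v_1,\dots,v_{k-1}$. The total masses involved are at most $\exp(n^{11\epsilon})$. So the additive errors, including the contribution of $\mathcal N$, remain below $e^{-cn^{2\tau}}$. This proves \eqref{onestep}.
\end{proof}

\subsection{The Coulomb gas with frozen exterior}

\begin{lemma}\label{gas}
For $Y\in\cG_k$, let $\pi_Y$ be the probability measure on $\cD^{\bs k}$ with density proportional to $\mathcal W(\cdot,Y)$. Then
\[
\pi_Y(\sqrt n\,\bs a\in\cE)=(1+O(n^{-2\epsilon}))\,\P^\otimes(\cE)+O(e^{-n^\epsilon}).
\]
\end{lemma}

\begin{proof}
The distance between points in two given different discs is constant up to a factor $1+O(n^{-28\epsilon})$. Hence, up to a factor $1+O(n^{-18\epsilon})$, $\pi_Y$ is a product measure over the discs. It suffices to treat one factor.

In the variable $w=\sqrt n(\zeta-z_j)$, the weight $e^{u_Y}$ is proportional to $|\psi(w)|^2e^{-|w|^2}$. Here $\psi$ is entire, and by (G1) it has no zeros in $|w|\le R$. The $j$-th factor is thus the determinantal process given by the orthogonal projection $\Pi$ onto
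\[
\mathcal V:=\{\psi\varphi:\varphi\text{ a polynomial of degree}<k_j\}\subset L^2\big(\D(0,R),\pi^{-1}e^{-|w|^2}\dd^2w\big).
\]
Let $q_j$ be the factor of the polynomial in (G4) whose zeros lie in $\cD_j$. The modulus of the other factors is constant on $\cD_j$ up to a factor $2$. After multiplying $\psi$ by a constant, $f:=q_j\psi$ satisfies
\[
|f(w)|e^{-|w|^2/2}\le e^{n^\epsilon}\quad(|w|\le R),\qquad|f(w)|e^{-R^2/2}\ge e^{-n^\epsilon}\quad(|w|=R).
\]
For any polynomial $\varphi$, Cauchy's formula for $\varphi/\psi$ gives Hermite's identity
\[
\varphi(w)-\frac{f(w)}{2\pi\ii}\oint_{|y|=R}\frac{\varphi(y)}{f(y)}\frac{\dd y}{y-w}
=\frac{\psi(w)}{2\pi\ii}\oint_{|y|=R}\frac{\varphi(y)}{f(y)}\,\frac{q_j(y)-q_j(w)}{y-w}\,\dd y .
\]
The right side belongs to $\mathcal V$. The Cauchy integral of a function bounded by one has unweighted $L^2(\D(0,R))$ norm $O(R)$. Therefore
\begin{equation}\label{dist}
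\operatorname{dist}(\varphi,\mathcal V)\lesssim R\,e^{2n^\epsilon}e^{-R^2/2}\max_{|y|=R}|\varphi(y)| .
\end{equation}

Let $\Pi_*\ge\Pi$ be the projection onto all holomorphic functions. Its range has the orthonormal basis $\varphi_l=w^l/\sqrt{g_l(R^2)}$, where $g_l(x):=\int_0^xu^le^{-u}\dd u$. For $l\le R^2/4$, Poisson tail bounds give
\[
g_l(R^2)/l!=1-O(e^{-cR^2}),\qquad R^{2l}e^{-R^2}/l!\le e^{-cR^2}.
\]
As $R^2\ge n^{4\epsilon}$, \eqref{dist} yields $\|(\Pi_*-\Pi)\varphi_l\|\le e^{-cR^2}$ for these $l$.

Let $\mathbf 1_r$ be the indicator of $\D(0,r)$, where $r=2n^\epsilon$. Then
\[
\|\mathbf 1_r\varphi_l\|^2\le g_l(r^2)/g_l(4r^2)\le e^{4r^2}4^{-l},
\]
and the sum of these terms over $l>R^2/4$ is at most $e^{-cR^2}$. Consequently
\[
\Tr\mathbf 1_r(\Pi_*-\Pi)\mathbf 1_r=\|\mathbf 1_r(\Pi_*-\Pi)\|_{\rm HS}^2
\le2\sum_{l\le R^2/4}\|(\Pi_*-\Pi)\varphi_l\|^2+2\sum_{l>R^2/4}\|\mathbf 1_r\varphi_l\|^2\le e^{-cR^2}.
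\]
In the same space, the Ginibre kernel is $\sum_l(g_l(R^2)/l!)\,\varphi_l\varphi_l^*\le\Pi_*$. The same bounds show that its difference from $\Pi_*$ has trace at most $e^{-cR^2}$ on $\D(0,r)$. Applying \eqref{dom} twice, the two processes on $\D(0,r)$ are within $2e^{-cR^2}$ in total variation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step3}]
Write $x\lessapprox y$ if $x\le(1+Cn^{-2\epsilon})y+Ce^{-n^\epsilon}$. For fixed $A$ and $R$, define
\[
\mathcal M(\cE):=\sum_{\bs k:\,k\le n^{5\epsilon}}\frac1{\prod_jk_j!}\int_{\cD^{\bs k}}1_\cE(\sqrt n\,\bs a)\,\Phi_k(\bs z,\bs a)\,\dd\bs a,
\]
and let $\mathcal M_0$ be its value on the sure event.

A matrix in $\cG_l$ has no eigenvalues in $\cD$. By \eqref{schur}, replacing $\Phi_k(\bs z,\bs a)$ in this sum by $\Phi_0(\bs a,\bs a)$ gives exactly $\P_A(\cE\cap\mathcal X_R)$. Replacing it by $\Phi_{2k}(\bs a,\bs a)$ gives at most $\P_A(\cE)$. So Lemma \ref{freeze} yields
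\[
\P_A(\cE\cap\mathcal X_R)\lessapprox\mathcal M(\cE)\lessapprox\P_A(\cE),\qquad\P_A(\mathcal X_R)\lessapprox\mathcal M_0\lessapprox1 .
\]
Since $\Lambda_{\bs z}$ does not depend on $\bs a$, the measure $\mathcal M$ is a mixture of the measures $\pi_Y$. By Lemma \ref{gas}, $\mathcal M(\cE)\lessapprox\mathcal M_0\P^\otimes(\cE)\lessapprox\mathcal M(\cE)$. We conclude that
\[
\P_A(\cE\cap\mathcal X_R)\lessapprox\P^\otimes(\cE),\qquad\P_A(\mathcal X_R)\,\P^\otimes(\cE)\lessapprox\P_A(\cE).
\]
The event $\cE$ does not depend on $R$. Average both inequalities over $\epsilon$-regular $A$ and over $R$ uniform in $[n^{2\epsilon},2n^{2\epsilon}]$. Lemma \ref{typical} then gives the proposition.
\end{proof}

\appendix

\section{Proof of Lemma \ref{gin}}\label{app}

For gaps, the estimates below are close to those of \cite{LO,Mor}. For holes we count Delaunay triangles, as is customary in stochastic geometry.

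\emph{(i)} We have $-h'/h=a(s):=\sum_la_l(s)$, where
\[
a_l(s):=\frac{s^le^{-s}}{\Gamma(l+1,s)}=\Big(\int_0^\infty(1+u/s)^le^{-u}\dd u\Big)^{-1}.
\]
Thus $1=a_0\ge a_1\ge\dots$, and $a_l\to1-x$ when $l/s\to x<1$. For $l\ge s$ we have $\Gamma(l+1,s)\gtrsim l!$, so $\sum_{l\ge s}a_l\lesssim1$. Hence $a(s)=(\frac12+o(1))s$, which proves (i).

\emph{(ii)} By (i), $h((\beta+o(1))s)=n^{-\beta^2+o(1)}$ for fixed $\beta>0$. We use that void events of disjoint sets are negatively correlated for any determinantal process with Hermitian kernel \cite{Lyo}.

Let $\mathcal Z$ be a count bounded by the cube of the number of points within distance $\log n$ of $Q$. Then all moments of $\mathcal Z$ are at most polylogarithmic. H\"older's inequality with a large exponent shows that
\begin{equation}\label{first}
\P(\mathcal Z\ge2)\le n^{-1-c}\quad\Longrightarrow\quad\P(\mathcal Z\ge1)=\E\mathcal Z+O(n^{-1-c/2}).
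\end{equation}

\emph{Gaps.} Let $\mathcal Z$ count the points of $Q$ with no other point within distance $\sqrt s$. The reduced Palm process at $0$ is determinantal, and its kernel is obtained by deleting the term $l=0$ from the series for $\mathcal K$. So $\E\mathcal Z=\pi^{-1}|Q|e^sh(s)$.

If $x$ and $x'$ are both counted, then $\D(x',\sqrt s)\setminus\D(x,\sqrt s)$ contains an empty disc of radius $\sqrt s/4$ centred in $\mathbb Z^2$. The Palm kernel is a rank one perturbation of $\mathcal K$. By interlacing, such a disc is empty with Palm probability at most $e^{s/16}h(s/16)$. Hence
\[
\P(\mathcal Z\ge2)\lesssim|Q|^2e^{2s}h(s)h(s/16)\le n^{-1-c},
\]
and \eqref{first} proves the claim.

\emph{Holes.} Call a triple of points \emph{empty} if its open circumdisc contains no point of $\Xi$. Almost surely no four points lie on a circle. Let $\mathcal Z_0$ count the empty acute triples with circumcentre $c\in Q$ and circumradius $\varrho\in(\sqrt s,\log n)$. For $0<\alpha<1/2$, let $\mathcal Z_\alpha$ count those whose triangle contains $\D(c,\alpha\varrho)$.

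Conditioned on $\D(0,\sqrt u)$ being empty, $\Xi$ is determinantal with kernel
\[
\frac1\pi\sum_l\frac{(z\bar w)^l}{\Gamma(l+1,u)}\,e^{-|z|^2/2-|w|^2/2}.
\]
By continuity up to the circle and stationarity, the density of empty triples at $x_i=c+\varrho e^{\ii\theta_i}$, with $u=\varrho^2$, is
\[
h(u)\det\Big[\frac1\pi\sum_la_l(u)e^{\ii l(\theta_i-\theta_j)}\Big]_{i,j=1}^3 .
\]
The determinant is at most $(a(u)/\pi)^3$. For fixed distinct angles, summation by parts shows that the off-diagonal entries stay bounded as $u\to\infty$. So the determinant is asymptotic to $(a(u)/\pi)^3$.

The volume element is $2\varrho^3\mathsf A(\theta)\,\dd\varrho\,\dd^2c\,\dd\theta$, where $\mathsf A(\theta)$ is the area of the triangle $(e^{\ii\theta_i})$. Writing $\mathsf A$ as half the sum of the sines of the three arcs, its integral over acute triangles is $6\pi\int_0^\pi\phi\sin\phi\,\dd\phi=6\pi^2$. Dividing by the $3!$ orderings, dominated convergence gives
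\[
\E\mathcal Z_0=(1+o(1))\frac{|Q|}\pi\int_s^\infty u\,a(u)^3h(u)\,\dd u=(1+o(1))\frac{|Q|}\pi I_\hole(s).
\]
Likewise $\E\mathcal Z_\alpha=(c_\alpha+o(1))\E\mathcal Z_0$, where $c_\alpha\to1$ as $\alpha\to0$.

Suppose two triples are counted by $\mathcal Z_\alpha$, with centres $c,c'$ and radii $\varrho,\varrho'$, and let $d=|c-c'|>0$. Some vertex $x$ of the first has $\Re\overline{(x-c)}(c'-c)\ge\alpha\varrho d$. Therefore
\[
\varrho'^2\le|x-c'|^2\le\varrho^2-2\alpha\varrho d+d^2.
\]
Adding the symmetric inequality gives $d\ge2\alpha\sqrt s$. So there are two disjoint empty discs near $Q$, centred in $\mathbb Z^2$, with radii $\sqrt s-1$ and $\alpha\sqrt s-1$. This has probability at most $n^{-1-\alpha^4+o(1)}$. By \eqref{first},
\[
\P\big(\Xi\in E_\hole(Q,\sqrt s)\big)\ge\P(\mathcal Z_\alpha\ge1)=(c_\alpha+o(1))\E\mathcal Z_0 .
\]
Letting $\alpha\to0$ proves the lower bound.

For the upper bound, let $y\in Q$ satisfy $\operatorname{dist}(y,\Xi)>\sqrt s$. Maximize $\operatorname{dist}(\cdot,\Xi)$ over the closed disc of radius $3\sqrt s$ about $y$. If the maximum is attained on the boundary, or is at least $\log n$, there are two disjoint empty discs of radius $\sqrt s$ near $Q$. This has probability at most $n^{-2+o(1)}$. Otherwise we have found a local maximum $c$. The points of $\Xi$ nearest to $c$ do not lie in a closed half-plane bounded by a line through $c$, so they form an empty acute triple. The probability of this is at most $\E\mathcal Z_0$ for the square enlarged by $3\sqrt s$ on each side. That square has area $(1+o(1))|Q|$.

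\emph{(iii)} Let $\mathcal K_1$ be the restriction of $\mathcal K$ to the union of the sets, and let $\mathcal K_2$ be its block diagonal part. The identity $\mathcal K(z,w)=\int\mathcal K(z,y)\mathcal K(y,w)\dd^2y$ writes each off-diagonal block as an integral of rank one operators. Since $|\mathcal K(z,y)|\le e^{-|z-y|^2/2}$, the trace norm $\delta$ of $\mathcal K_1-\mathcal K_2$ is at most $n^Ce^{-c\log^2n}$. Both $\mathcal K_1/(1+\delta)$ and $\mathcal K_2/(1+\delta)$ are dominated by the contraction $\big(\mathcal K_2+(\mathcal K_1-\mathcal K_2)_+\big)/(1+\delta)$. Four applications of \eqref{dom} bound the total variation distance by $\delta(1+2\Tr\mathcal K_1)\le n^{-D}$. \qed

\begin{thebibliography}{99}
\bibitem{AZ} K. Alishahi, M. Zamani, \emph{The spherical ensemble and uniform distribution of points on the sphere}, Electron. J. Probab. 20 (2015).
\bibitem{AEK} J. Alt, L. Erd\H os, T. Kr\"uger, \emph{Local inhomogeneous circular law}, Ann. Appl. Probab. 28 (2018).
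\bibitem{BB} G. Ben Arous, P. Bourgade, \emph{Extreme gaps between eigenvalues of random matrices}, Ann. Probab. 41 (2013).
\bibitem{Bou} P. Bourgade, \emph{Extreme gaps between eigenvalues of Wigner matrices}, J. Eur. Math. Soc. 24 (2022).
\bibitem{BYY} P. Bourgade, H.-T. Yau, J. Yin, \emph{Local circular law for random matrices}, Probab. Theory Related Fields 159 (2014).
\bibitem{BL} J. Boursier, T. Lebl\'e, \emph{Existence of a fluid phase for the two-dimensional one-component plasma}, arXiv:2611.17174.
\bibitem{BQ} A. I. Bufetov, Y. Qiu, \emph{Conditional measures of generalized Ginibre point processes}, J. Funct. Anal. 272 (2017).
\bibitem{CEX} G. Cipolloni, L. Erd\H os, Y. Xu, \emph{Precise asymptotics for the spectral radius of a large random matrix}, J. Math. Phys. 65 (2024).
\bibitem{CEX2} G. Cipolloni, L. Erd\H os, Y. Xu, \emph{Universality of extremal eigenvalues of large random matrices}, arXiv:2312.08325.
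\bibitem{EKS} A. Edelman, E. Kostlan, M. Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. 7 (1994).
\bibitem{ERSY} L. Erd\H os, J. Ram\'irez, B. Schlein, H.-T. Yau, \emph{Universality of sine-kernel for Wigner matrices with a small Gaussian perturbation}, Electron. J. Probab. 15 (2010).
\bibitem{EX} L. Erd\H os, Y. Xu, \emph{Small deviation estimates for the largest eigenvalue of Wigner matrices}, Bernoulli 29 (2023).
\bibitem{FW} R. Feng, D. Wei, \emph{Large gaps of CUE and GUE}, arXiv:1807.02149.
\bibitem{For} P. J. Forrester, \emph{Some statistical properties of the eigenvalues of complex random matrices}, Phys. Lett. A 169 (1992).
\bibitem{Gol} A. Goldman, \emph{The Palm measure and the Voronoi tessellation for the Ginibre process}, Ann. Appl. Probab. 20 (2010).
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, Amer. Math. Soc., 2009.
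\bibitem{Jan} S. Janson, \emph{Maximal spacings in several dimensions}, Ann. Probab. 15 (1987).
\bibitem{LLM} B. Landon, P. Lopatto, J. Marcinek, \emph{Comparison theorem for some extremal eigenvalue statistics}, Ann. Probab. 48 (2020).
\bibitem{LO} P. Lopatto, M. Otto, \emph{Maximum gap in complex Ginibre matrices}, arXiv:2501.04611.
\bibitem{Lyo} R. Lyons, \emph{Determinantal probability: basic properties and conjectures}, Proc. ICM Seoul 2014, Vol. IV.
\bibitem{MO} A. Maltsev, M. Osman, \emph{Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv:2310.11429.
\bibitem{Mor} P. Moreillon, \emph{Largest bulk gap of the complex Ginibre ensemble}, arXiv:2608.20101.
\bibitem{TVbook} T. Tao, V. Vu, \emph{Additive combinatorics}, Cambridge Univ. Press, 2006.
\bibitem{TV} T. Tao, V. Vu, \emph{Random matrices: universality of local spectral statistics of non-Hermitian matrices}, Ann. Probab. 43 (2015).
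\end{thebibliography}

\end{document}
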